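\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}[section]

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\WDes}{\mathrm{WDes}}
\newcommand{\idr}{\mathrm{idr}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfr}{\mathsf{r}}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent{\it Proof.}\hskip 5pt}
\numberwithin{equation}{section}
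\numberwithin{figure}{section}

\begin{document}

\begin{center}
{\large\bf Red-Blue Motzkin Paths for All Monotone Patterns\\[2pt]
and a Direct Bijection with Colored Noncrossing Partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen proved bijectively that the red-blue Motzkin paths of Wu, Eu, Ku and Shih are counted by $1234$-avoiding permutations in odd length and by $2$-colored noncrossing set partitions in even length. We extend the correspondence with permutations, in both parities, to the pattern $12\cdots(k+1)$ for every $k$. The extension records the descent sets of a permutation and of its inverse, and a variant of it respects skew sums. For the even identity we give a direct bijection which uses no Baxter structure and determines the sequence of arc colors in every block. In particular, the entries of ranks $1$, $2$ and $3$ of a permutation correspond to blue arcs, blocks and red arcs. It follows that the generating function of $1234$-avoiding permutations by length and left-to-right minima is not D-finite. We also show that the natural extension of the partition identity to larger crossing numbers is false.
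\end{abstract}

\section{Introduction}

A Motzkin path is a word in the steps $U=(1,1)$, $D=(1,-1)$ and $H=(1,0)$ which, drawn from the origin, stays weakly above the horizontal axis and ends on it. Give its horizontal steps the colors red, blue, red, and so on in turn. An up or down step is blue when an even number of horizontal steps precede it, and red otherwise. We show colors by subscripts. The path obeys the \emph{red-blue rule} if no prefix has more steps $D_r$ than $U_b$, or more steps $D_b$ than $U_r$. The set of such paths with $m$ steps is denoted by $\M_m$.

Wu, Eu, Ku and Shih met these paths in their work on cycle Petrie matrices. Their Question 8.5 in \cite{WEKS} asks for a combinatorial explanation of
\begin{equation}\label{eq:question}
|\M_{2n-1}|=|\Sym_n(1234)|,\qquad |\M_{2n}|=|\N_n|,
\end{equation}
where the sets on the right are defined as follows.

We write $\Sym_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$, and $\Sym_n(12\cdots(k+1))$ for those with no increasing subsequence of length $k+1$. The \emph{rank} of an entry is the greatest length of an increasing subsequence ending at it, and $n_j(\pi)$ is the number of entries of rank $j$. Thus $n_1(\pi)$ counts left-to-right minima. Put $\Des(\pi)=\{i:\pi_i>\pi_{i+1}\}$, and let $\idr(\pi)+1$ be the length of the longest decreasing prefix of $\pi$. For any word $p$, put $\WDes(p)=\{i:p_i\ge p_{i+1}\}$.

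The \emph{arcs} of a set partition of $[n]$ join consecutive elements of a block. Arcs $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$. Following Marberg \cite{Marberg}, a \emph{$2$-colored noncrossing partition} has each arc colored blue or red, with no crossing between arcs of the same color. These partitions form the set $\N_n$. The \emph{color word} of a block lists the colors $\sfb,\sfr$ of its arcs from left to right.

Chen \cite{Chen} answered the question. She constructed a bijection from $\M_{2n-1}$ to $\Sym_n(1234)$, which also identifies $\M_{2n}$ with
\[
\T_{n+1}=\{\pi\in\Sym_{n+1}(1234): 1\text{ lies to the left of }2\},
\]
and a second bijection which respects skew sums. She then reduced both $\T_{n+1}$ and $\N_n$ to families counted by the Baxter numbers. Han, Pun, Yan and Zhao \cite{HPYZ} proved an equivalent form of $|\T_{n+1}|=|\N_n|$, which is the two-color case of a conjecture of Krishnan and Neville \cite{KN}. Their bijection also passes through Baxter structures, and they give a second proof by a recurrence. The link between $\N_n$ and the Baxter numbers appears in \cite{BTWZ} as well. These bijections keep track of the size of a Baxter core. We know of no earlier result which relates the blocks of a partition, or its numbers of blue and red arcs, to the path or the permutation.

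We first pass from $1234$ to an arbitrary monotone pattern. Fix integers $\alpha,\beta\ge0$ and put $k=\alpha+\beta+1$. Take a Motzkin path, colored as above. Give each $U_b$ and $D_r$ a label in $[\alpha]$, and each $U_r$ and $D_b$ a label in $[\beta]$, written as a superscript. For a prefix, set
\[
x_i=\#U_b^i-\#D_r^i,\qquad y_j=\#U_r^j-\#D_b^j .
\]
We call the labeled path an \emph{$(\alpha,\beta)$-path} if every prefix satisfies
\begin{equation}\label{eq:rule}
x_1\ge\cdots\ge x_\alpha\ge0,\qquad y_1\ge\cdots\ge y_\beta\ge0 .
\end{equation}
Let $\M_m^{\alpha,\beta}$ be the set of $(\alpha,\beta)$-paths of length $m$, so that $\M_m^{1,1}=\M_m$.

To $w\in\M_{2n+1}^{\alpha,\beta}$ we attach two words $p(w)$ and $q(w)$ of length $n+\alpha$, as Chen does for $\alpha=\beta=1$. Both begin with $12\cdots\alpha$. They continue according to the table below, in which steps that are not listed are skipped.
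\[
\begin{array}{c|c|ccc}
 &\text{read }w\text{ from}& \text{letter }i&\text{letter }\alpha+1&\text{letter }k+1-j\\ \hline
p(w)&\text{left to right}&U_b^i&H_b&D_b^j\\[2pt]
q(w)&\text{right to left}&D_r^i&H_b&U_r^j
\end{array}
\]
The \emph{level} of a letter or of a rank is \emph{low}, \emph{middle} or \emph{high} according as it is smaller than, equal to, or larger than $\alpha+1$. An entry of a permutation has the level of its rank. Let $\A_n^{\alpha,\beta}$ consist of all $\pi\in\Sym_{n+\alpha}(12\cdots(k+1))$ such that $\pi_1<\cdots<\pi_\alpha$ and the values $1,\ldots,\alpha$ occur in this order. The last two conditions are void for $\alpha\le1$.

\begin{thm}\label{thm:odd}
For all $\alpha,\beta,n\ge0$ there is an explicit bijection $\Phi:\M_{2n+1}^{\alpha,\beta}\to\A_n^{\alpha,\beta}$ with the following properties. If $\pi=\Phi(w)$, $p=p(w)$ and $q=q(w)$, then $p_i$ and $q_{\pi_i}$ have the same level as the entry $\pi_i$ for every $i$, and
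\[
\Des(\pi)=\WDes(p),\qquad \Des(\pi^{-1})=\WDes(q).
\]
In particular, for all $k\ge2$ and $n\ge1$,
\begin{equation}\label{eq:runs}
\sum_{w\in\M_{2n-1}^{1,k-2}}x^{u_0(w)}y^{d_0(w)}
=\sum_{\pi\in\Sym_n(12\cdots(k+1))}x^{\idr(\pi)}y^{\idr(\pi^{-1})},
\end{equation}
where $w$ begins with exactly $u_0(w)$ up steps and ends with exactly $d_0(w)$ down steps.
\end{thm}

\begin{thm}\label{thm:even}
For $n\ge1$, the map $w\mapsto\Phi(wH)$ is a bijection from $\M_{2n}^{\alpha,\beta}$ onto the set of $\pi\in\A_n^{\alpha,\beta}$ in which the values $1,\ldots,\alpha+1$ occur in this order.
\end{thm}

The case $\alpha=\beta=1$ gives Theorems 1.1 and 1.2 of \cite{Chen}. The next theorem extends Theorem 1.3 of that paper. The skew sum $\sigma\ominus\tau$ consists of $\sigma$, with its values raised by $|\tau|$, followed by $\tau$. Let $\Cut(\pi)$ be the set of lengths $|\sigma|$ over all factorizations $\pi=\sigma\ominus\tau$ with $\sigma$ and $\tau$ nonempty. Let $\Sep(w)$ be the set of $c$ such that step number $2c$ of $w$ is an $H_b$ on the axis.

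\begin{thm}\label{thm:skew}
For every $k\ge2$ there are explicit bijections $F:\Sym_n(12\cdots(k+1))\to\M_{2n-1}^{1,k-2}$, $n\ge1$, such that
\[
F(\sigma\ominus\tau)=F(\sigma)\,H_b\,F(\tau),\qquad \Sep(F(\pi))=\Cut(\pi).
\]
The high letters of $p(F(\pi))$ and of $q(F(\pi))$ mark, respectively, the positions and the values of the entries of $\pi$ of rank at least $3$.
\end{thm}

We now turn to partitions. A path in $\M_{2n}$ factors as
\begin{equation}\label{eq:factor}
w=B_0\,(H_rR_1H_b)\,B_1\,(H_rR_2H_b)\cdots(H_rR_hH_b)\,B_h,
\end{equation}
where each $B_t$ is a word in $U_b,D_b$ and each $R_t$ is a word in $U_r,D_r$. Let $\omega_t(w)$ be obtained from $R_t$ by writing $\sfb$ for $D_r$ and $\sfr$ for $U_r$.

\begin{thm}\label{thm:partition}
For $n\ge1$ there is an explicit bijection $\Psi:\M_{2n}\to\N_n$ such that:
\begin{enumerate}
\item[\rm(i)] the blocks of $\Psi(w)$, in a suitable order, have the color words $\omega_1(w),\ldots,\omega_h(w)$;
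\item[\rm(ii)] for paths $w,w'$ of even length, $\Psi(ww')$ is $\Psi(w)$ followed by a translate of $\Psi(w')$;
\item[\rm(iii)] $w$ ends with $H$ if and only if the block of $\Psi(w)$ containing $n$ has no red arc.
\end{enumerate}
\end{thm}

Let $\wt(\eta)=z_1^iz_2^hz_3^j$ for a partition $\eta$ with $i$ blue arcs, $h$ blocks and $j$ red arcs. Let $\N_n'$ be the set of $\eta\in\N_n$ in which the block of $n$ has no red arc.

\begin{cor}\label{cor:refined}
Given $\pi\in\T_{n+1}$, read the values $n+1,n,\ldots,2$ and write $\sfb$, a bar, or $\sfr$ according as the rank is $1$, $2$ or $3$. The result has the form $\omega_1|\omega_2|\cdots\omega_h|$. There is an explicit bijection $\T_{n+1}\to\N_n$ under which $\omega_1,\ldots,\omega_h$ become the color words of the blocks. Moreover,
\begin{align}
\sum_{\pi\in\T_{n+1}}z_1^{n_1(\pi)-1}z_2^{n_2(\pi)}z_3^{n_3(\pi)}&=\sum_{\eta\in\N_n}\wt(\eta),\label{eq:refT}\\
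\sum_{\pi\in\Sym_n(1234)}z_1^{n_1(\pi)-1}z_2^{n_2(\pi)+1}z_3^{n_3(\pi)}&=\sum_{\eta\in\N'_n}\wt(\eta).\label{eq:refS}
\end{align}
\end{cor}

The permutations in \cite{HPYZ,KN} are the elements of $\Sym_{n+2}(1234)$ in which $1,2,3$ occur in this order. Such a permutation must end with $3$, and deleting that entry identifies this class with $\T_{n+1}$. Hence \eqref{eq:refT} also refines Theorem 1.4 of \cite{HPYZ}.

Both sequences in \eqref{eq:question} satisfy linear recurrences with polynomial coefficients. The refinements do not.

\begin{thm}\label{thm:nonD}
For each $j\in\{1,2,3\}$, the series
\[
\sum_{n\ge1}t^n\sum_{\pi\in\Sym_n(1234)}z^{n_j(\pi)}
\qquad\text{and}\qquad
\sum_{n\ge2}t^n\sum_{\pi\in\T_n}z^{n_j(\pi)}
\]
are not D-finite, and neither are their specializations at $z=4$.
\end{thm}

One would like the partitions to follow the permutations to all $k$. With $k-1$ colors this is the Krishnan--Neville conjecture, which fails for $k\ge4$ \cite[Section 2]{HPYZ}. The other natural candidate is the set $\N_n^{\alpha,\beta}$ of $2$-colored partitions of $[n]$ with no $\alpha+1$ pairwise crossing blue arcs and no $\beta+1$ pairwise crossing red arcs. For this family Theorem \ref{thm:partition} covers the entire range in which the identity is true.

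\begin{prop}\label{prop:sharp}
The equality $|\M_{2n}^{\alpha,\beta}|=|\N_n^{\alpha,\beta}|$ holds for all $n\ge1$ if and only if $\alpha\le1$ and $\beta\le1$.
\end{prop}

We do not know a model by colored set partitions for $k\ge4$.

Section \ref{sec:shadow} proves Theorems \ref{thm:odd} and \ref{thm:even} by cutting a permutation along a shadow line. Section \ref{sec:skew} obtains Theorem \ref{thm:skew} from rowmotion. Section \ref{sec:partition} constructs $\Psi$ by exchanging arcs inside blocks, and Section \ref{sec:nonD} contains the proof of Theorem \ref{thm:nonD}.

\section{Proofs of Theorems \ref{thm:odd} and \ref{thm:even}}\label{sec:shadow}

The plan is to cut the diagram of a permutation along the shadow line of its middle entries, in the sense of Viennot \cite{Viennot}, and to encode each side by a sequence of Young diagrams. Related encodings by tuples of diagrams occur in \cite{Marberg}, and $1234$-avoiding permutations are encoded by pairs of Dyck paths in \cite{BBS}.

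We work on the $N\times N$ board. The cell $(i,j)$ is the unit square with northeast corner $(i,j)$, and $\pi\in\Sym_N$ is identified with its set of cells $(i,\pi_i)$. A \emph{placement} is a set of cells with at most one in each row and column. A \emph{chain} is a placement which increases from left to right. The \emph{shape} of a placement is the \emph{conjugate} of the Robinson--Schensted shape of its pattern. So the number of rows of the shape is the size of a longest chain. The shape is unchanged by a half-turn and by reflection in the main diagonal.

A \emph{border} is a path of east and south steps from $(0,N)$ to $(N,0)$. It has one east step for each column and one south step for each row. For a placement $L$ below a border $\Gamma$ and a lattice point $P$ of $\Gamma$, let $\lambda(P)$ be the shape of the part of $L$ southwest of $P$. We use the following known consequence of Fomin's growth diagrams and Greene's theorem.

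\begin{lem}\label{lem:growth}
The map $L\mapsto(\lambda(P))_{P\in\Gamma}$ is a bijection from the placements below $\Gamma$ onto the sequences of diagrams which begin and end with $\varnothing$, gain at most one box along each east step, and lose at most one box along each south step. A step changes the diagram exactly when its column or row meets $L$. If two consecutive east steps add boxes in rows $j$ and $j'$, in this order, then the cells of $L$ in their columns form a chain if and only if $j<j'$.
\end{lem}

The first two assertions are Theorems 1 and 2 of \cite{Kra}, with all diagrams conjugated. Steps on the left or bottom side of the board carry only empty diagrams and can be ignored. The last assertion is the description of descents by the recording tableau \cite[Lemma 7.23.1]{EC2}.

A half-turn gives the same lemma for a placement $Z$ above $\Gamma$ and the shapes $\mu(P)$ of its parts northeast of $P$. In that version east steps remove boxes, south steps add boxes, and the inequality in the last assertion is $j>j'$.

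For a decreasing placement $M$, let $\Omega(M)$ be the set of cells weakly northeast of some cell of $M$. Let $\Gamma(M)$ be the border which has exactly these cells above it. A \emph{valley} of a border is a south step followed by an east step. The valleys of $\Gamma(M)$ are formed by the left and bottom sides of the cells of $M$, and every border is $\Gamma(M)$ for exactly one $M$.

The middle entries of a permutation form a decreasing placement $M$. An entry is high exactly when a middle entry lies southwest of it. So the low entries lie below $\Gamma(M)$ and the high entries lie above it. The next lemma is a converse.

\begin{lem}\label{lem:levels}
Let $\pi$ be the disjoint union of $L$, $M$ and $Z$, where $M$ is decreasing, $L$ lies below $\Gamma(M)$ and $Z$ lies above it. Then $L,M,Z$ are the sets of low, middle and high entries of $\pi$ if and only if
\begin{enumerate}
\item[\rm(a)] $L$ has no chain of size $\alpha+1$, and
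\item[\rm(b)] each cell of $M$ has a chain of $\alpha$ cells of $L$ to its southwest.
\end{enumerate}
In this case $\pi$ avoids $12\cdots(k+1)$ if and only if
\begin{enumerate}
\item[\rm(c)] $Z$ has no chain of size $\beta+1$.
\end{enumerate}
\end{lem}

\pf Only cells of $L$ can lie southwest of a cell of $L\cup M$. Hence (a) says that the cells of $L$ are low. Given (a), condition (b) says that the cells of $M$ are middle. The cells of $Z$ are then high, since each has a cell of $M$ to its southwest. Finally, a chain has at most $\alpha+1$ cells outside $Z$, and every nonempty chain in $Z$ can be extended downward by $\alpha+1$ cells. This proves the last statement.
\qed

For $\pi\in\Sym_N$, let $\Gamma$ be the border of its middle entries. Let $\lambda$ and $\mu$ be the sequences of shapes along $\Gamma$ given by its low and high entries, respectively.

\begin{lem}\label{lem:triples}
The map $\pi\mapsto(\Gamma,\lambda,\mu)$ is a bijection from $\Sym_N(12\cdots(k+1))$ onto the triples with the following properties.
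\begin{enumerate}
\item[\rm(B1)] Both diagrams are empty at the two ends of $\Gamma$, and neither changes along a valley. Along any other step exactly one of them changes. An east step adds a box to $\lambda$ or removes one from $\mu$, and a south step removes a box from $\lambda$ or adds one to $\mu$.
\item[\rm(B2)] Everywhere $\lambda$ has at most $\alpha$ rows and $\mu$ has at most $\beta$ rows. At each valley $\lambda$ has exactly $\alpha$ rows.
\end{enumerate}
If $N=n+\alpha$, then $\pi\in\A_n^{\alpha,\beta}$ if and only if in addition
\begin{enumerate}
\item[\rm(B3)] $\Gamma$ begins with $\alpha$ east steps, after which $\lambda=(1^\alpha)$, and ends with $\alpha$ south steps, before which $\lambda=(1^\alpha)$.
\end{enumerate}
\end{lem}

\pf By both versions of Lemma \ref{lem:growth}, triples satisfying (B1) correspond bijectively to triples $(L,M,Z)$ with $\Gamma=\Gamma(M)$, with $L$ below and $Z$ above $\Gamma$, such that each row and column meets exactly one of the three placements. These are the decompositions considered in Lemma \ref{lem:levels}. Every chain of $L$ lies southwest of some point of $\Gamma$, and every chain of $Z$ lies northeast of some point of $\Gamma$. The corner of a valley is the southwest corner of the corresponding cell of $M$. Hence (B2) is equivalent to (a), (b) and (c) together.

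If $\pi_1<\cdots<\pi_\alpha$, these entries are low. So $\Gamma$ runs along the top side to $(\alpha,N)$, where $\lambda=(1^\alpha)$. Conversely, this value of $\lambda$ at $(\alpha,N)$ means that the first $\alpha$ columns contain a chain of size $\alpha$. The condition on the values $1,\ldots,\alpha$ is symmetric.
\qed

\noindent\textbf{Proof of Theorem \ref{thm:odd}}

\pf Take a triple satisfying (B1)--(B3), and discard the first $\alpha$ and the last $\alpha$ steps of $\Gamma$. The remaining path $\Gamma'$ has $2n$ steps and contains all valleys. It factors uniquely as
\[
\Gamma'=E_0S_0\,V\,E_1S_1\,V\cdots V\,E_hS_h,
\]
where $V$ is a valley, and $E_t$ and $S_t$ are possibly empty runs of east and south steps. Insert $H_r$ between $E_t$ and $S_t$ for each $t$, and replace each $V$ by $H_b$. Replace every other step according to its effect:
\[
\begin{array}{c|c|c}
 &\text{changes row }i\text{ of }\lambda&\text{changes row }j\text{ of }\mu\\ \hline
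\text{east step}&U_b^i&D_b^j\\[2pt]
\text{south step}&D_r^i&U_r^j
\end{array}
\]
The result is a word $w$ of length $2n+1$ whose colors follow the convention of the introduction.

The diagram $\lambda$ weakly grows along east steps and weakly shrinks along south steps. So at each point of $\Gamma'$ it contains its value at some valley or at an end of $\Gamma'$. Given (B1) and (B3), condition (B2) therefore says that, throughout $\Gamma'$, the diagram $\lambda$ has exactly $\alpha$ rows and $\mu$ has at most $\beta$ rows. On the prefixes of $w$ we have
\begin{equation}\label{eq:xy}
x_i=\lambda_i-1,\qquad y_j=\mu_j .
\end{equation}
Thus \eqref{eq:rule} holds, the height $\sum x_i+\sum y_j$ is nonnegative and ends at $0$, and $w\in\M_{2n+1}^{\alpha,\beta}$.

Conversely, let $w\in\M_{2n+1}^{\alpha,\beta}$. It has an odd number of horizontal steps, and all $x_i$ and $y_j$ vanish at its end. Delete each $H_r$ and turn each $H_b$ into a valley. Turn the other blue steps into east steps and the other red steps into south steps. This creates no further valleys, and it gives $n$ steps in each direction. Define $\lambda$ and $\mu$ by \eqref{eq:xy}, and restore the $2\alpha$ steps prescribed by (B3). We obtain the unique triple which satisfies (B1)--(B3) and yields $w$. With Lemma \ref{lem:triples}, this defines the bijection $\Phi$.

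The letter $p_i$ comes from the east step in column $i$, and $q_v$ comes from the south step in row $v$. This includes the initial letters $1,\ldots,\alpha$, which are the rows of $\lambda$ changed by the discarded steps. The assertion on levels follows.

Next we show that $\pi_i<\pi_{i+1}$ if and only if $p_i<p_{i+1}$. At an ascent the rank increases. At a descent it does not, because $\pi_i$ can replace $\pi_{i+1}$ as the last term of an increasing subsequence. This settles the cases in which the two entries have different levels or are both middle. If both are low or both are high, then column $i+1$ does not belong to a valley. The two east steps are then consecutive, and the last assertion of Lemma \ref{lem:growth} applies. For high entries, the reversed inequality is compensated by the substitution $j\mapsto k+1-j$. Hence $\Des(\pi)=\WDes(p)$. Reflection in the diagonal replaces $\pi$ by $\pi^{-1}$, preserves ranks and shapes, and interchanges $p$ and $q$. So $\Des(\pi^{-1})=\WDes(q)$.

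Finally let $\alpha=1$. Only steps $U_b^1$ can precede the first $H$, so $p$ begins with exactly $u_0(w)+1$ letters $1$. Therefore $\idr(\pi)=u_0(w)$, and by symmetry $\idr(\pi^{-1})=d_0(w)$. This gives \eqref{eq:runs}.
\qed

\noindent\textbf{Proof of Theorem \ref{thm:even}}

\pf A path $w\in\M_{2n+1}^{\alpha,\beta}$ ends with $D_r$ or with $H_r$. Those which end with $H_r$ are the elements of $\M_{2n}^{\alpha,\beta}$ with a step $H$ appended. If $w$ ends with $D_r$, then $q_{\alpha+1}$ is low. If $w$ ends with $H_r$, it has an earlier horizontal step, since otherwise it would begin with $U_b$ and contain no $D_r$. The first step read by $q$ is then an $H_b$, so $q_{\alpha+1}$ is middle. By Theorem \ref{thm:odd}, the path ends with $H$ exactly when the value $\alpha+1$ has rank $\alpha+1$ in $\Phi(w)$. This means that $1,\ldots,\alpha+1$ occur in order.
\qed

\begin{example}\rm
Let $(\alpha,\beta)=(1,2)$ and $\pi=2416375$. The middle cells are $(2,4)$ and $(5,3)$, and the high cells are $(4,6)$, $(6,7)$ and $(7,5)$. We obtain
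\[
\Phi^{-1}(\pi)=H_r\,U_r^1U_r^2U_r^1\,H_b\,U_b^1D_b^2\,H_r\,H_b\,D_b^1D_b^1\,H_r\,D_r^1 .
\]
Here $p=1213244$ and $q=1122434$, in agreement with $\Des(\pi)=\{2,4,6\}$ and $\Des(\pi^{-1})=\{1,3,5\}$. The numbers $|\M_m^{1,2}|$ for $m\ge1$ begin $1,1,2,3,6,12,24,59,119$.
\end{example}

\section{A proof of Theorem \ref{thm:skew}}\label{sec:skew}

In this section $\alpha=1$, so the low, middle and high entries have rank $1$, rank $2$ and rank at least $3$. As in \cite[Section 3]{Chen}, we keep the high entries fixed and move the middle ones. We describe the move as rowmotion \cite{BS,SW}, which makes it invertible for formal reasons.

Fix a placement $Z$ which is the set of high entries of some permutation in $\Sym_n$. Call the columns $c_1<\cdots<c_m$ and the rows $d_1>\cdots>d_m$ which miss $Z$ \emph{free}. Let $A$ be a decreasing placement in the free rows and columns, and let $L$ be the decreasing placement which fills the remaining free rows and columns. If $(c_j,d_i)$ is the $t$-th cell of $A$, then the first $j-t$ cells of $L$ lie to its left and the first $i-t$ cells of $L$ lie above it. We deduce:
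\begin{equation}\label{eq:count}
\parbox{0.85\textwidth}{This cell has a cell of $L$ to its southwest if and only if $i<j$. In that case it has $j-i$ of them, and no cell of $L$ lies to its northeast.}
\end{equation}

Let $\I$ be the set of intervals $[i,j]$ with $1\le i<j\le m$, ordered by inclusion. Identify $[i,j]$ with the cell $(c_j,d_i)$, so that inclusion becomes the relation of lying weakly southwest. By \eqref{eq:count}, the middle entries of any permutation with high set $Z$ form an antichain of $\I$. For $z\in Z$, put $e(z)=[i,j]$, where $d_i$ is the highest free row below $z$ and $c_j$ is the last free column to its left. Since $z$ has a middle entry to its southwest, $e(z)$ exists and belongs to $\I$. An element of $\I$ lies southwest of $z$ exactly when it is contained in $e(z)$. Let $K$ be the filter of $\I$ generated by all the $e(z)$.

\begin{lem}\label{lem:filters}
The permutations with high set $Z$ are in bijection with the filters $G\supseteq K$ of $\I$. The middle entries are the minimal elements of $G$.
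\end{lem}

\pf Such a permutation equals $L\cup A\cup Z$, where $A$ is its antichain of middle entries. Conversely, let $A$ be any antichain of $\I$. By \eqref{eq:count}, the placement $L$ lies below $\Gamma(A)$ and conditions (a) and (b) of Lemma \ref{lem:levels} hold. So $L\cup A\cup Z$ has middle set $A$ and high set $Z$ if and only if each $z\in Z$ lies northeast of a cell of $A$. This says that the filter generated by $A$ contains $K$.
\qed

Let $\pi$ correspond to $G$, and let $A_0$ be the set of minimal elements of $G$ which are not in $K$. Define
\[
G^*=K\cup\{I\in\I: I\text{ is contained in no member of }A_0\}.
\]
The map $G\mapsto G\setminus K$ identifies the filters containing $K$ with the filters of the poset $\I\setminus K$. In this poset, $A_0$ is the set of minimal elements of $G\setminus K$, and $G^*\setminus K$ is the complement of the ideal generated by $A_0$. An antichain determines, and is determined by, both the filter and the ideal that it generates. Hence $G\mapsto G^*$ is a bijection.

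Let $\pi^*$ be the permutation with high set $Z$ and filter $G^*$. By Lemma \ref{lem:levels}, avoidance of $12\cdots(k+1)$ depends only on $Z$. So $\pi\mapsto\pi^*$ permutes $\Sym_n(12\cdots(k+1))$, and
\[
F(\pi)=\Phi^{-1}(\pi^*)
\]
defines a bijection onto $\M_{2n-1}^{1,k-2}$.

\begin{example}\rm
For $\pi=479861523$, the filter $K$ is generated by $[1,2]$ and $[5,6]$, and $A_0=\{[2,3],[3,5]\}$. The minimal elements of $G^*$ are $[1,2]$, $[2,4]$ and $[5,6]$, so $\pi^*=579846123$. The path $F(\pi)$ is the one which Chen's second bijection assigns to $\pi$ in \cite{Chen}.
\end{example}

\begin{lem}\label{lem:concat}
We have $F(\sigma\ominus\tau)=F(\sigma)\,H_b\,F(\tau)$.
\end{lem}

\pf Let $\pi=\sigma\ominus\tau$ and $c=|\sigma|$. Entries keep their ranks in a skew sum. Suppose that $\sigma$ has $s$ entries which are not high. The first entry of $\tau$ and the least entry of $\sigma$ are low, so $c_{s+1}=c+1$ and $d_s=n-c+1$.

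An interval of $\I$ lies in $[1,s]$, lies in $[s+1,m]$, or contains $[s,s+1]$. The first two kinds form the posets of $\sigma$ and $\tau$. The intervals $e(z)$ and the minimal elements of $G$ are exactly those of $\sigma$ and $\tau$, and none is of the third kind. Hence $G^*$ consists of the filters of $\sigma^*$ and $\tau^*$ together with all intervals of the third kind. So the middle entries of $\pi^*$ are those of $\sigma^*\ominus\tau^*$ together with the cell $[s,s+1]=(c+1,n-c+1)$.

It follows that the border of $\pi^*$ is the border of $\sigma^*$ followed by that of $\tau^*$. The last step of the former and the first step of the latter are discarded in forming $F(\sigma)$ and $F(\tau)$. They now form a valley and give $H_b$. Every other row and column keeps its level. Low steps all have label $1$. High steps keep their labels, since no high cell of one summand is northeast of a point on the border of the other.
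\qed

\begin{lem}\label{lem:cut}
If $F(\pi)$ has a step $H_b$ on the axis, then $\Cut(\pi)\ne\varnothing$.
\end{lem}

\pf The step comes from a minimal element $[s,j]$ of $G^*$. By \eqref{eq:xy} and \eqref{eq:count}, its height is
\[
(j-s-1)+\#\{z\in Z:[s,j]\subseteq e(z)\}.
\]
Thus $j=s+1$, and no $e(z)$ contains $[s,s+1]$. This interval is minimal in $\I$, so it is not in $K$. As it belongs to $G^*$, no member of $A_0$ contains it. A minimal element of $G$ outside $A_0$ is minimal in $K$, and so is one of the $e(z)$. Therefore every middle entry of $\pi$, and every $e(z)$, is contained in $[1,s]$ or in $[s+1,m]$.

Consequently a middle entry of $\pi$ is in one of the columns $c_1,\ldots,c_s$ exactly when it is in one of the rows $d_1,\ldots,d_s$. The same is then true of the low entries, since they decrease. If $e(z)\subseteq[1,s]$, then $z$ is left of column $c_{s+1}$ and above row $d_s$. If $e(z)\subseteq[s+1,m]$, then $z$ is right of that column and below that row. So the entries left of column $c_{s+1}$ are exactly those with value at least $d_s$, and $c_{s+1}-1\in\Cut(\pi)$.
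\qed

\noindent\textbf{Proof of Theorem \ref{thm:skew}}

\pf Write $\pi$ as a skew sum of permutations with empty cut sets. By Lemma \ref{lem:concat}, the path $F(\pi)$ consists of their images joined by steps $H_b$ on the axis, and these steps have the numbers $2c$ for $c\in\Cut(\pi)$. By Lemma \ref{lem:cut}, there is no other $H_b$ on the axis. The assertion on high letters follows from Theorem \ref{thm:odd}, because $\pi$ and $\pi^*$ have the same high entries.
\qed

\section{Proofs of Theorem \ref{thm:partition}, Corollary \ref{cor:refined} and Proposition \ref{prop:sharp}}\label{sec:partition}

Call a path $w\in\M_{2n}$ \emph{sorted} if, in each factor $R_t$ of \eqref{eq:factor}, the down steps precede the up steps. Call a $2$-colored partition \emph{sorted} if, in each block, the blue arcs precede the red arcs. We first match the sorted objects, and then show that the color words can be rearranged freely on both sides.

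The factors $H_rR_tH_b$ of $w$ will be called \emph{hubs}. A path in $\M_{2n}$ has as many steps $D_r$ as $U_b$, and as many steps $U_r$ as $D_b$. It is therefore a sequence of exactly $n$ \emph{items}, each of which is a hub, a step $U_b$ or a step $D_b$. Number the items $1,\ldots,n$.

The subwords of $w$ on $\{U_b,D_r\}$ and on $\{U_r,D_b\}$ are Dyck words. Match the letters of each like parentheses. Let the block $C_t$ consist of the $t$-th hub and the items matched with steps of $R_t$. Its items $U_b$ lie left of the hub and its items $D_b$ lie right of it. Color the arcs of $C_t$ blue to the left of the hub and red to the right. Denote this colored partition by $\Psi_0(w)$.

\begin{lem}\label{lem:sorted}
The map $\Psi_0$ is a bijection from the sorted paths in $\M_{2n}$ to the sorted partitions in $\N_n$. The color word of $C_t$ is $\omega_t(w)$.
\end{lem}

\pf Consider any sorted $2$-colored partition of $[n]$, with crossings allowed. Each block has a unique vertex with only blue arcs of the block to its left and only red ones to its right; call it the hub. Label the other vertices of the block $U_b$ if they are left of the hub, and $D_b$ otherwise.

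The blue arcs are the arcs of the sets formed by a hub and its vertices $U_b$. As usual, two arcs cross somewhere if and only if two of these sets interlace. Each hub is the largest element of its set. So this happens if and only if
\begin{equation}\label{eq:pattern}
u<u'<g<g'
\end{equation}
for some vertices $u,u'$ labeled $U_b$, with hubs $g,g'$ respectively. The mirror image statement holds for red arcs.

Now replace the hub of a block with $i$ blue and $j$ red arcs by $H_r(D_r)^i(U_r)^jH_b$. Match the $i$ steps $D_r$ with the vertices $U_b$ of the block in nested fashion, and do the same for the steps $U_r$ and the vertices $D_b$. The resulting matching of all $U_b$ with later steps $D_r$ is noncrossing exactly when \eqref{eq:pattern} does not occur. The same holds for the other matching and the mirror image of \eqref{eq:pattern}. A word in two letters has a noncrossing matching of this kind if and only if it is a Dyck word, and the matching is then the parenthesis matching. Hence sorted partitions in $\N_n$ give sorted paths in $\M_{2n}$, and this construction is inverse to $\Psi_0$.
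\qed

Let $\eta\in\N_n$, and let $e=(u,v)$ and $f=(v,v')$ be consecutive arcs of a block which have different colors. Let $S$ be the sequence of vertices strictly between $u$ and $v$, and $T$ the sequence of those strictly between $v$ and $v'$. The \emph{exchange} of $e$ and $f$ rearranges the vertices by
\[
\cdots\,u\;S\;v\;T\;v'\,\cdots\quad\longmapsto\quad\cdots\,u\;T\;v\;S\;v'\,\cdots .
\]
Now $f$ joins $u$ to $v$, and $e$ joins $v$ to $v'$. Every other arc moves with its endpoints, and all arcs keep their colors. Finally the vertices are renumbered from left to right.

\begin{lem}\label{lem:exchange}
The exchange produces an element of $\N_n$, and repeating it restores $\eta$. It transposes two adjacent letters in one color word and leaves the other color words unchanged.
\end{lem}

\pf An arc with an endpoint in $S$ or $T$ belongs to a block other than that of $v$. If it has the color of $e$ and an endpoint in $S$, then both its endpoints are in $S$, since it does not cross $e$. The same holds for $f$ and $T$. There are only two colors, so no arc joins $S$ to $T$.

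The rearrangement reverses the order of two vertices only if they lie in different ones of $S$, $\{v\}$ and $T$. No arc joins such a pair. So each arc still runs from left to right, and each vertex still has at most one arc on each side. The result is thus a colored set partition, with color words as stated.

Split the arcs of the color of $e$ into two families. The first consists of $e$ and the arcs inside $S$. The second consists of the remaining ones, which have no endpoint in $S\cup\{v\}$. The first family is still noncrossing, since $e$ encloses exactly $S$. So is the second, since the vertices outside $S\cup\{v\}$ keep their relative order. An arc crossing a member of the first family must have an endpoint in $S$, so there is no crossing between the families. The other color is symmetric, and the exchange is evidently its own inverse.
\qed

We regard arcs and blocks as keeping their identity under exchanges.

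\begin{lem}\label{lem:rearrange}
Let $\eta\in\N_n$, and choose a rearrangement of the color word of each block. Some sequence of exchanges realizes all these rearrangements. The resulting partition, with the identity of each block, does not depend on the sequence.
\end{lem}

\pf Existence follows from Lemma \ref{lem:exchange}. For uniqueness, let $\inn(x)$ be the arc ending at the vertex $x$, or the block of $x$ if there is no such arc. Let $\out(x)$ be the arc starting at $x$, or the block of $x$ if there is none. Both $\inn$ and $\out$ are bijections from $[n]$ to the set of all arcs and blocks. The word
\[
W=\inn(1)\,\out(1)\;\inn(2)\,\out(2)\cdots\inn(n)\,\out(n)
\]
determines the partition together with the identity of its arcs and blocks. Define
\[
\kappa(\inn(x))=\out(x)\quad(1\le x\le n),\qquad
\theta(\out(x))=\inn(x+1)\quad(1\le x<n).
\]
Starting from $\inn(1)$ and applying $\kappa$ and $\theta$ alternately, we recover $W$.

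Let $W_S$ and $W_T$ be the factors of $W$ contributed by $S$ and $T$. An exchange makes the replacement
\[
(e\,W_S\,e)(f\,W_T\,f)\longmapsto(f\,W_T\,f)(e\,W_S\,e)
\]
in $W$. Each factor in parentheses begins with a letter $\out(x)$ and ends with a letter $\inn(x')$. Hence $\inn(1)$ and $\theta$ are unchanged by exchanges.

The permutation $\kappa$ has one cycle $(C,e_1,\ldots,e_\ell)$ for each block $C$, where $e_1,\ldots,e_\ell$ are the arcs of $C$ from left to right. Exchanges never alter the relative order of two arcs of the same color in a block. So the final $\kappa$ is determined by the chosen color words, and therefore so is the final $W$.
\qed

\noindent\textbf{Proof of Theorem \ref{thm:partition}}

\pf Along a factor $R_t$, the difference $\#U_b-\#D_r$ can only decrease and $\#U_r-\#D_b$ can only increase. Hence permuting the steps of $R_t$ preserves the red-blue rule. A path $w\in\M_{2n}$ is thus the same as a sorted path $w^\circ$ together with a rearrangement $\omega_t(w)$ of each word $\omega_t(w^\circ)$.

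By Lemma \ref{lem:rearrange}, a partition in $\N_n$ is likewise the same as a sorted partition together with a rearrangement of the color word of each of its blocks. Indeed, sorting the color words and restoring them are inverse operations, by the uniqueness in that lemma.

Define $\Psi(w)$ by starting from $\Psi_0(w^\circ)$ and rearranging the color word of each $C_t$ into $\omega_t(w)$. By Lemma \ref{lem:sorted}, this is a bijection with property (i).

In a concatenation $ww'$, no step of $w$ is matched with a step of $w'$. Also, an exchange moves only vertices lying between two vertices of one block. This proves (ii).

The path $w$ ends with $H$ exactly when item $n$ is a hub. In $\Psi_0(w^\circ)$ this means that the block of $n$ has no red arc. Exchanges never move the last vertex, and they preserve the number of red arcs in each block. This proves (iii).
\qed

\begin{example}\label{ex:psi}\rm
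Let
\[
w=U_b\,(H_rU_rH_b)\,(H_rU_rD_rH_b)\,(H_rH_b)\,D_b\,D_b\in\M_{12}.
\]
Then $\omega_1=\sfr$, $\omega_2=\sfr\sfb$, and $\omega_3$ is empty. The blocks of $\Psi_0(w^\circ)$ are $C_1=\{2,6\}$, $C_2=\{1,3,5\}$ and $C_3=\{4\}$. One exchange in $C_2$, with $S=\{2\}$ and $T=\{4\}$, gives $\Psi(w)$; see Figure \ref{fig:psi}. The corresponding element of $\T_7$ is $\Phi(wH)=4163275$. Its values $7,6,\ldots,2$ have the ranks $3,2,3,1,2,2$, which give the word $\sfr|\sfr\sfb||$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.8cm]
\draw[red,thick] (2,0) to[bend left=55] (6,0);
\draw[red,thick] (3,0) to[bend left=55] (5,0);
\draw[blue,thick] (1,0) to[bend right=55] (3,0);
\foreach \i in {1,...,6}{\fill (\i,0) circle (1.7pt); \node[font=\small] at (\i,-0.95) {$\i$};}
\draw[->,thick] (7,0)--(8.5,0);
\begin{scope}[shift={(8.5,0)}]
\draw[red,thick] (1,0) to[bend left=55] (3,0);
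\draw[red,thick] (4,0) to[bend left=55] (6,0);
\draw[blue,thick] (3,0) to[bend right=55] (5,0);
\foreach \i in {1,...,6}{\fill (\i,0) circle (1.7pt); \node[font=\small] at (\i,-0.95) {$\i$};}
\end{scope}
\end{tikzpicture}
\caption{The partitions $\Psi_0(w^\circ)$ and $\Psi(w)$ of Example \ref{ex:psi}. Red arcs are drawn above the vertices and blue arcs below.}
\label{fig:psi}
\end{figure}

\noindent\textbf{Proof of Corollary \ref{cor:refined}}

\pf Take $\alpha=\beta=1$, so that the letters of $p$ and $q$ are the ranks themselves. By Theorems \ref{thm:even} and \ref{thm:partition}, the rule $\Phi(wH)\mapsto\Psi(w)$ is a bijection from $\T_{n+1}$ to $\N_n$. The letters $q_{n+1},q_n,\ldots,q_2$ of $q(wH)$ come from $R_1H_bR_2H_b\cdots R_hH_b$, read from left to right. So the words in the statement are $\omega_1(w),\ldots,\omega_h(w)$. The only value not read is $1$, which has rank $1$. This gives \eqref{eq:refT}.

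For $w\in\M_{2n-1}$, property (iii) shows that $\Phi(w)\mapsto\Psi(wH)$ is a bijection from $\Sym_n(1234)$ to $\N'_n$. If $\pi=\Phi(w)$, then $wH$ has $n_1(\pi)-1$ steps $D_r$, $n_2(\pi)+1$ steps $H_b$ and $n_3(\pi)$ steps $U_r$. This gives \eqref{eq:refS}.
\qed

\noindent\textbf{Proof of Proposition \ref{prop:sharp}}

\pf By property (i), $\Psi(w)$ has no blue arc exactly when $w$ has no $U_b$, and no red arc exactly when $w$ has no $U_r$. So $\Psi$ restricts to a bijection $\M_{2n}^{\alpha,\beta}\to\N_n^{\alpha,\beta}$ whenever $\alpha,\beta\le1$.

Now take $n=3$, and put $\alpha'=\min(\alpha,1)$ and $\beta'=\min(\beta,1)$. No arcs on three vertices cross, so $|\N_3^{\alpha,\beta}|=|\N_3^{\alpha',\beta'}|=|\M_6^{\alpha',\beta'}|$. This counts the paths in $\M_6^{\alpha,\beta}$ whose labels all equal $1$. If $\alpha\ge2$, there is the further path $U_b^1U_b^2H_rD_r^2D_r^1H_b$. If $\beta\ge2$, there is the further path $H_rU_r^1U_r^2H_bD_b^2D_b^1$. In either case the equality fails.
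\qed

\section{A proof of Theorem \ref{thm:nonD}}\label{sec:nonD}

Corollary \ref{cor:refined} turns the rank statistics into weights on a walk with small steps. This allows us to apply the method of Bostan, Raschel and Salvy \cite{BRS}, which rests on two known results.

The first is the local limit theorem of Denisov and Wachtel \cite[Theorem 6]{DW}; see \cite[Section 2.3]{BRS} for the planar case. Consider a random walk from the origin with steps in $\{0,\pm1\}^2$ and mean zero, in which $(0,0)$, $(\pm1,0)$ and $(0,\pm1)$ have positive probability. Let $-c$ be the correlation coefficient of the two coordinates of a step. The probability that the walk stays in $\mathbb N^2$ for $n$ steps and ends at the origin is asymptotic to a positive constant times $n^{-\gamma}$, where
\begin{equation}\label{eq:gamma}
\gamma=1+\frac{\pi}{\arccos c}.
\end{equation}

The second is due to Andr\'e, the Chudnovskys and Katz; see \cite[Section 2.2]{BRS}. A D-finite series with integer coefficients and positive radius of convergence satisfies a linear differential equation whose singular points are all regular, with rational exponents.

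\begin{lem}\label{lem:asym}
Let $s_1,s_2,s_3>0$ and $z_j=s_j^2$. Then there is a constant $C>0$ such that
\[
\sum_{\eta\in\N_{n+1}}\wt(\eta)\sim C\,(s_1+s_2+s_3)^{2n}\,n^{-\gamma},
\]
where $\gamma$ is given by \eqref{eq:gamma} with
\[
c=\sqrt{\frac{s_1s_3}{(s_1+s_2)(s_2+s_3)}}.
\]
\end{lem}

\pf We use Marberg's encoding \cite{Marberg}. For $\eta\in\N_{n+1}$ and $i\in[n]$, let $\xi_i$ be $(1,0)$, $(0,0)$ or $(0,1)$ according as $i$ is the left end of a blue arc, of no arc, or of a red arc. Define $\xi'_i$ in the same way from the arc whose right end is $i+1$. The endpoints of the arcs of each color have at most one noncrossing matching. So $\eta\mapsto(\xi_i,\xi_i')_{i\in[n]}$ is a bijection onto the sequences for which the walk with steps $\xi_i-\xi_i'$ stays in $\mathbb N^2$ and ends at the origin.

Give the three vectors the weights $s_1,s_2,s_3$, in the order listed. Among the $\xi_i$, their multiplicities are the number of blue arcs, the number of blocks minus one, and the number of red arcs. The same is true among the $\xi_i'$. Hence $\wt(\eta)/z_2$ is the product of the weights of all $2n$ vectors.

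Put $s=s_1+s_2+s_3$, and choose the vectors independently with probabilities $s_j/s$. The sum in the statement is then $z_2s^{2n}$ times the probability that the walk stays in $\mathbb N^2$ and ends at the origin. A step $\xi_i-\xi'_i$ has mean zero and covariance matrix
\[
\frac{2}{s^2}\begin{pmatrix}s_1(s_2+s_3)&-s_1s_3\\-s_1s_3&s_3(s_1+s_2)\end{pmatrix}.
\]
Its correlation coefficient is $-c$, and the local limit theorem applies.
\qed

\noindent\textbf{Proof of Theorem \ref{thm:nonD}}

\pf Take $s_j=2$, and let the other two parameters equal $1$. Then $c^2=1/3$ for $j=1,3$, and $c^2=1/9$ for $j=2$. So $\cos(2\arccos c)$ is $-1/3$ or $-7/9$. The only rational cosines of rational multiples of $\pi$ are $0$, $\pm\frac12$ and $\pm1$. Therefore $\gamma$ is irrational. Put
\[
f_n=\sum_{\pi\in\T_n}4^{n_j(\pi)},\qquad g_n=\sum_{\pi\in\Sym_n(1234)}4^{n_j(\pi)} .
\]
For $n\ge2$ we have $f_n\le g_n\le f_{n+1}$. The first inequality is an inclusion of sets, and the second follows from \eqref{eq:refT} and \eqref{eq:refS}. By \eqref{eq:refT} and Lemma \ref{lem:asym}, both $f_n$ and $g_n$ lie between positive constant multiples of $16^nn^{-\gamma}$ for large $n$.

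Let $Y(t)$ be the generating function of either sequence, fix an integer $m>\gamma$, and put $\varepsilon=1/16-t$. As $\varepsilon$ decreases to $0$, the derivative $Y^{(m)}(t)$ stays between positive constant multiples of $\varepsilon^{\gamma-m-1}$. Suppose that $Y$ is D-finite. By the second result quoted above, $Y^{(m)}$ is then a finite sum of terms $\varepsilon^a(\log\varepsilon)^\ell\varphi(\varepsilon)$ for small $\varepsilon>0$, with $a\in\mathbb Q$, $\ell\in\mathbb N$ and $\varphi$ holomorphic at $0$. So it is asymptotic to a nonzero constant times $\varepsilon^a(\log\varepsilon)^\ell$ for some rational $a$. This forces $\gamma$ to be rational, a contradiction.

Finally, suppose that one of the two series in $z$ and $t$ is D-finite. It then satisfies a nontrivial linear differential equation in $t$ with coefficients in $\mathbb C[z,t]$. Divide by the largest power of $z-4$ common to all coefficients, and set $z=4$. This gives a nontrivial equation for $Y$, which we have just excluded.
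\qed

\end{document}
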